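\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, fullpage, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\hz}{\widehat{0}}
\newcommand{\ho}{\widehat{1}}
\newcommand{\av}{{\bf a}}
\newcommand{\bv}{{\bf b}}
\newcommand{\ab}{\av\bv}
\newcommand{\Zzz}{{\mathbb Z}}
\newcommand{\Nnn}{{\mathbb N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\SSSS}{\mathfrak{S}}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{The Major Index and the Syzygies of Simplicial Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ehrenborg and Readdy showed that the Major MacMahon map sends the
$\ab$-index of a simplicial poset to $[n]!$ times its $h$-polynomial.
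We lift this identity to an isomorphism: over any commutative ring, the
face ring of a simplicial poset and that of its barycentric subdivision
are isomorphic as modules over the universal parameters. This yields the
conjecture of Adams and Reiner on Betti numbers, including its
equivariant form. We also determine exactly when the isomorphism can be
chosen to commute with a given group of automorphisms, thereby answering
both parts of a question of Murai.
\end{abstract}

\section{Introduction}

In 1913 MacMahon~\cite{MacMahon} found that the major index on the
symmetric group $\SSSS_{n}$ has the generating function
$[n]! = [1] \cdot [2] \cdots [n]$, where $[i] = 1 + q + \cdots + q^{i-1}$.
A century later Ehrenborg and Readdy~\cite{Ehrenborg_Readdy} carried this
result over to posets. Their {\em Major MacMahon map} $\Theta$ is the
linear map given on words in two non-commuting letters $\av$ and $\bv$ by
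$$ \Theta(u_{1} u_{2} \cdots u_{n}) = \prod_{i \: : \: u_{i} = \bv} q^{i} . $$
For a pure simplicial poset $P$ whose facets have $n$ vertices, they
proved that the $\ab$-index $\Psi(P)$ and the $h$-polynomial $h(P)$ are
related by
\begin{equation}
\Theta(\Psi(P)) = [n]! \cdot h(P) ;
\label{equation_ER}
\end{equation}
see~\cite[Theorem~4.1]{Ehrenborg_Readdy}.

Each side of~\eqref{equation_ER} is an Euler characteristic. The face
ring $R(P)$ and the face ring $M(P)$ of the barycentric subdivision are
modules over one polynomial ring
$A = \kk[\theta_{1}, \ldots, \theta_{n}]$, where $\theta_{i}$ acts as
the sum of the generators of rank $i$. The left-hand side
of~\eqref{equation_ER} is the alternating sum of the graded Betti numbers
of $M(P)$ over $A$, and the right-hand side is the same sum for $R(P)$.
Adams and Reiner~\cite[Conjecture~6.1]{Adams_Reiner} conjectured that the
Betti numbers agree one by one, even as classes in the Grothendieck ring
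of the automorphism group. Murai asked if the two modules are isomorphic,
and if they are equivariantly isomorphic;
see~\cite[Question~1.1]{Blum-Smith_Marques}.

Duval~\cite{Duval} had shown that the two rings have the same depth.
Blum-Smith and Marques~\cite{Blum-Smith_Marques} constructed an
equivariant isomorphism when $P$ is Cohen--Macaulay, so that both modules
are free, and the order of the group is invertible in the field. They
also showed that there is none in characteristic~$2$ for the full
symmetry group of a simplex with at least three vertices. Recently
Adams-Jessmore, Griffin and Ryan~\cite[Theorem~D]{AGR} proved the
equality of Betti numbers for simplicial complexes having at most two
minimal non-faces of cardinality at least two.

We prove that $R(P)$ and $M(P)$ are always isomorphic as $A$-modules
(Theorem~\ref{theorem_isomorphism}) and deduce the full Adams--Reiner
conjecture (Theorem~\ref{theorem_Tor}). Equation~\eqref{equation_ER}
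becomes the case $t=-1$ of an identity between polynomials in $q$ and $t$
with non-negative coefficients (Corollary~\ref{corollary_q_t}). We then
show that an isomorphism commuting with a group $G$ exists if and only if
the following holds: for every face and every vertex of that face, the
number of permutations of the face that are induced by $G$ and fix the
vertex is invertible in the coefficient ring
(Theorem~\ref{theorem_criterion}).

\section{Chain enumeration and face rings}

Throughout, $P$ is a finite poset with a minimal element $\hz$ in which
every interval $[\hz,x]$ is graded. Let $\rho(x)$ be the rank of this
interval and let $n$ be the largest rank that occurs. We do not adjoin a
maximal element, and we do not require $P$ to be pure. The poset is
{\em simplicial} if each $[\hz,x]$ is a Boolean algebra, in which case
the atoms below $x$ are the {\em vertices} of $x$. Unless stated
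otherwise, $\kk$ is an arbitrary non-zero commutative ring.

Chains and multichains are taken in $P - \{\hz\}$. The {\em type} of a
chain is its set of ranks. The {\em top} of a multichain is its largest
element, the top of the empty multichain being $\hz$. For
$S \subseteq \{1, \ldots, n\}$ let $P_{S}$ be the simplicial complex of
chains whose type is contained in $S$, and let $u_{S}$ be the word of
length $n$ with $\bv$ in the positions of $S$ and $\av$ elsewhere. When
$\kk$ is a field, define
$$ \Psi_{t}(P)
   =
   \sum_{S} \sum_{i \geq 0}
   \dim \widetilde{H}^{|S|-1-i}(P_{S};\kk) \cdot t^{i} \cdot u_{S} . $$
By the Euler--Poincar\'e formula, the coefficient of $u_{S}$ at $t=-1$ is
the flag $h$-vector entry
$h_{S} = \sum_{U \subseteq S} (-1)^{|S-U|} \cdot f_{U}$, where $f_{U}$
counts the chains of type $U$. Hence for a pure poset, $\Psi_{-1}(P)$ is
the $\ab$-index of $P \cup \{\ho\}$, which is the polynomial $\Psi(P)$
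in~\eqref{equation_ER}.

Let $M = M(P)$ be the commutative $\kk$-algebra with generators $m_{x}$
for $x \in P$, subject to $m_{\hz} = 1$ and $m_{x} \cdot m_{y} = 0$ for
incomparable $x$ and $y$. It has a basis of {\em standard monomials}
$m_{c} = \prod_{x \in c} m_{x}$ indexed by multichains $c$. It is a
finitely generated module over
$A = \kk[\theta_{1}, \ldots, \theta_{n}]$, with $\theta_{i}$ acting as
$\sum_{\rho(x) = i} m_{x}$. We give $\theta_{i}$ and the generators of
rank $i$ the {\em multidegree} $\epsilon_{i}$, the $i$th unit vector. The
{\em degree} and the {\em weight} of a multidegree $b$ are
$$ \sum_{i=1}^{n} i \cdot b_{i}
   \:\:\:\: \text{ and } \:\:\:\:
   \sum_{i=1}^{n} i^{2} \cdot b_{i} . $$

Let $C_{W}$ be the free $\kk$-module on the chains of type $W$. For
$i \in W$ let $\partial_{i} : C_{W} \longrightarrow C_{W - \{i\}}$ delete
the element of rank $i$. A multichain is determined by its multidegree
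and its underlying chain. Thus the component $M_{b}$ is the dual of
$C_{W}$, where $W$ is the support of $b$, and for $f \in M_{b}$ we have
\begin{equation}
\theta_{i} \cdot f
  =
\begin{cases}
f & \text{ if $b_{i} > 0$,} \\
f \circ \partial_{i} & \text{ if $b_{i} = 0$,}
\end{cases}
\label{equation_dual}
\end{equation}
as an element of $M_{b + \epsilon_{i}}$. It follows that the Koszul
complex of $\theta_{1}, \ldots, \theta_{n}$ on $M$ is exact in each
multidegree having an entry greater than $1$. In the multidegree
$\sum_{s \in S} \epsilon_{s}$ it is, after adjusting signs, the augmented
cochain complex of $P_{S}$. This is the {\em colorful Hochster formula}
of Adams and Reiner~\cite[Theorem~3.3]{Adams_Reiner}: in degree $j$ there
is an $\Aut(P)$-equivariant isomorphism
\begin{equation}
\Tor_{i}^{A}(M(P),\kk)_{j}
  \cong
\bigoplus_{S \: : \: \sum_{s \in S} s = j}
\widetilde{H}^{|S|-1-i}(P_{S};\kk) .
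\label{equation_Hochster}
\end{equation}

Now assume that $P$ is simplicial. Stanley's {\em face ring}
$R = R(P)$ has generators $r_{x}$ of degree~$\rho(x)$, subject to
$r_{\hz} = 1$ and
\begin{equation}
r_{x} \cdot r_{y} = r_{x \wedge y} \cdot \sum_{z} r_{z} .
\label{equation_straightening}
\end{equation}
Here $z$ ranges over the minimal upper bounds of $x$ and $y$, and the
right-hand side is zero if there are none; see~\cite{Stanley}. We let
$\theta_{i}$ act as $\sum_{\rho(x) = i} r_{x}$. For a Boolean algebra,
$R$ is the polynomial ring on the vertices and $\theta_{i}$ acts as the
$i$th elementary symmetric polynomial.

Give $r_{x}$ the weight $\rho(x)^{2}$. For incomparable $x$ and $y$,
every term on the right of~\eqref{equation_straightening} has the same
degree as the left-hand side and a greater weight. Hence a non-standard
product of generators can be rewritten in terms of standard monomials
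$r_{c} = \prod_{x \in c} r_{x}$ of greater weight. The standard monomials
are linearly independent, since those with top at most $x$ map to
distinct monomials of the polynomial ring $R([\hz,x])$ and the others map
to zero. Thus we have Garsia's {\em transfer map}~\cite{Garsia}, the
$\Aut(P)$-equivariant $\kk$-linear bijection $T : R \longrightarrow M$
given by $T(r_{c}) = m_{c}$. The rewriting shows that
\begin{equation}
T(\theta_{i} \cdot r_{c})
  =
\theta_{i} \cdot m_{c} + \text{terms of greater weight},
\label{equation_transfer}
\end{equation}
where the comparison is with $i^{2}$ plus the weight of $m_{c}$.

We say that a $\kk$-linear map {\em raises weight} if it sends each
standard monomial to a linear combination of standard monomials of the
same degree and strictly greater weight. A map
$\varphi : R \longrightarrow M$ is {\em unitriangular} if $\varphi - T$
raises weight. Each degree contains finitely many standard monomials, so
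a unitriangular map is a bijection. The next lemma is a form of Garsia's
transfer of bases.

\begin{lemma}[Garsia]
For the Boolean algebra $B_{n}$ there is an $A$-linear unitriangular map
from $R(B_{n})$ to $M(B_{n})$.
\label{lemma_Garsia}
\end{lemma}
\begin{proof}
For $\pi \in \SSSS_{n}$ let $c(\pi)$ be the chain consisting of the sets
$\{\pi_{1}, \ldots, \pi_{i}\}$ such that $\pi_{i} > \pi_{i+1}$. Note that
the degree of $m_{c(\pi)}$ is the major index of $\pi$. The lexicographic
shelling of $B_{n}$ shows that these monomials form an $A$-basis of $M$
over every field, hence over $\Zzz$ and over $\kk$;
see~\cite{Garsia,Garsia_Stanton}. Define an $A$-linear map
$\psi : M \longrightarrow R$ by $\psi(m_{c(\pi)}) = r_{c(\pi)}$. The
products $\theta_{1}^{b_{1}} \cdots \theta_{n}^{b_{n}} \cdot m_{c(\pi)}$
form a multihomogeneous $\kk$-basis of $M$. Iterating
equation~\eqref{equation_transfer} on this basis shows that
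$T \circ \psi - \id$ raises weight. Thus $\psi$ is invertible and its
inverse is unitriangular.
\end{proof}

\section{Gluing lower intervals}

For a non-empty lower order ideal $I$ of $P$, setting the generators
outside $I$ equal to zero gives the $A$-linear {\em restriction maps}
$R(P) \longrightarrow R(I)$ and $M(P) \longrightarrow M(I)$. They keep
the standard monomials whose top lies in $I$ and annihilate the others.
Write $R_{\leq x}$ and $R_{<x}$ for the rings of the ideals $[\hz,x]$ and
$[\hz,x)$, and similarly for $M$. The stabilizer of $x$ in a group $G$ is
denoted by $G_{x}$.

\begin{theorem}
Let $G$ be a group of automorphisms of a simplicial poset $P$. Assume
that for each $x \in P$ there is a $G_{x}$-equivariant isomorphism
$\psi_{x} : R_{\leq x} \longrightarrow M_{\leq x}$ of graded $A$-modules.
Then there is a $G$-equivariant isomorphism $R(P) \longrightarrow M(P)$
of graded $A$-modules. If all the maps $\psi_{x}$ are unitriangular, then
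this isomorphism can be chosen unitriangular.
\label{theorem_gluing}
\end{theorem}
\begin{proof}
We use the description of face rings as rings of sections;
compare~\cite{Yuzvinsky}. To give an element of $R(I)$ is the same as to
give elements of $R_{\leq x}$, for $x \in I$, that agree under
restriction. Indeed, the coefficient of a standard monomial with top $x$
is read off in $R_{\leq x}$. The same is true for $M(I)$. Consequently,
isomorphisms $\varphi_{x} : R_{\leq x} \longrightarrow M_{\leq x}$, for
$x \in I$, that commute with restriction induce an isomorphism
$R(I) \longrightarrow M(I)$. It is unitriangular when all the
$\varphi_{x}$ are.

We construct such a family on $P$, satisfying
$\varphi_{gx} = g \circ \varphi_{x} \circ g^{-1}$ for $g \in G$, by
induction on the rank. Let $\varphi_{\hz}$ be the identity on $\kk$. Let
$x$ represent an orbit of elements of rank $j \geq 1$. The maps already
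constructed induce a $G_{x}$-equivariant isomorphism
$\varphi_{<x} : R_{<x} \longrightarrow M_{<x}$. Since $x$ is the only
element of rank $j$ in $[\hz,x]$, we have
$$ R_{<x} = R_{\leq x} / \theta_{j} R_{\leq x}
   \:\:\:\: \text{ and } \:\:\:\:
   M_{<x} = M_{\leq x} / \theta_{j} M_{\leq x} . $$
Hence $\psi_{x}$ induces a second isomorphism
$\overline{\psi}_{x} : R_{<x} \longrightarrow M_{<x}$. The two differ by
the $G_{x}$-equivariant automorphism
$\alpha = \varphi_{<x} \circ \overline{\psi}_{x}^{\,-1}$ of $M_{<x}$.

Next observe that
$$ M_{\leq x} = M_{<x} \otimes_{\kk} \kk[m_{x}] , $$
where $\theta_{1}, \ldots, \theta_{j-1}$ act on the first factor,
$\theta_{j}$ acts as $m_{x}$ and the remaining variables act as zero.
Therefore $\alpha \otimes \id$ is a $G_{x}$-equivariant automorphism of
the graded $A$-module $M_{\leq x}$. Set
$$ \varphi_{x} = (\alpha \otimes \id) \circ \psi_{x} . $$
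Modulo $\theta_{j}$ this map is $\varphi_{<x}$, so it commutes with
restriction. As it is $G_{x}$-equivariant, the formula
$\varphi_{gx} = g \circ \varphi_{x} \circ g^{-1}$ extends the family to
the orbit of $x$. Finally, if $\varphi_{<x}$ and $\psi_{x}$ are
unitriangular, then $\alpha - \id$ raises weight and $\varphi_{x}$ is
unitriangular.
\end{proof}

Taking the trivial group and the maps of Lemma~\ref{lemma_Garsia}, we
obtain the answer to the first part of Murai's question.

\begin{theorem}
For every simplicial poset $P$ and every commutative ring $\kk$, there is
a unitriangular isomorphism $R(P) \longrightarrow M(P)$ of graded
$A$-modules.
\label{theorem_isomorphism}
\end{theorem}

\section{Betti numbers}

We now turn to the Adams--Reiner conjecture.

\begin{theorem}
For every simplicial poset $P$ there is an isomorphism of $\kk$-modules
\begin{equation}
\Tor_{i}^{A}(R(P),\kk)_{j}
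  \cong
\bigoplus_{S \: : \: \sum_{s \in S} s = j}
\widetilde{H}^{|S|-1-i}(P_{S};\kk) .
\label{equation_Tor}
\end{equation}
Furthermore, the left-hand side has a finite $\Aut(P)$-stable filtration
whose associated graded module is equivariantly isomorphic to the
right-hand side. In particular, over any field the two sides have the
same class in the Grothendieck ring of $\Aut(P)$.
\label{theorem_Tor}
\end{theorem}
\begin{proof}
The first statement follows from Theorem~\ref{theorem_isomorphism} and
equation~\eqref{equation_Hochster}. Let $\varphi$ be a unitriangular
$A$-linear isomorphism. It identifies the action of $g \in \Aut(P)$ on
$R$ with the $A$-linear map $g' = \varphi \circ g \circ \varphi^{-1}$ on
$M$. Since $T$ commutes with $g$, the difference $g' - g$ raises weight.
The Koszul complex of $M$ is multigraded, and hence graded by weight. The
map induced by $g'-g$ on this complex, and thus on its homology, strictly
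increases the weight. It follows that for each $w$ the sum of the
components of $\Tor_{i}^{A}(M,\kk)_{j}$ of weight at least $w$ is stable
under $g'$, and that $g'$ and $g$ agree on the successive quotients. Now
use that~\eqref{equation_Hochster} is equivariant.
\end{proof}

Over a field, let $\beta_{i,j} = \dim \Tor_{i}^{A}(R(P),\kk)_{j}$ be the
graded Betti numbers of the face ring.

\begin{corollary}
For a simplicial poset $P$ and a field $\kk$ we have
\begin{equation}
\Theta(\Psi_{t}(P)) = \sum_{i,j} \beta_{i,j} \cdot t^{i} \cdot q^{j} .
\label{equation_q_t}
\end{equation}
\label{corollary_q_t}
\end{corollary}

The Hilbert series of $R(P)$ is
$\sum_{x \in P} (q/(1-q))^{\rho(x)}$, which by the definition of the
$h$-polynomial is $h(P)/(1-q)^{n}$. Hence at $t=-1$ the right-hand side
of~\eqref{equation_q_t} equals
$$ (1-q) \cdot (1-q^{2}) \cdots (1-q^{n}) \cdot \frac{h(P)}{(1-q)^{n}}
   = [n]! \cdot h(P) , $$
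and we recover~\eqref{equation_ER}. As an example, two disjoint edges
have $\Psi_{t} = \av\av + 3 \cdot \bv\av + \av\bv + t \cdot \bv\bv$. The
Betti polynomial is $1 + 3q + q^{2} + t \cdot q^{3}$, which specializes
to $[2]! \cdot (1 + 2q - q^{2})$.

The filtration in Theorem~\ref{theorem_Tor} cannot be omitted. Take
$P = B_{5}$, $i=0$ and $j=3$. An $\SSSS_{5}$-invariant linear functional
on the degree $3$ part of $R$ or $M$ is given by its values $a$, $b$ and
$c$ on the standard monomials with ranks $(1,1,1)$, $(1,2)$ and $(3)$. It
vanishes on the ideal $(\theta_{1}, \ldots, \theta_{5})$ exactly when
\begin{align*}
a + 4b = 2b + 3c = 4b + 6c = 10c & = 0 && \text{ for $R$,} \\
a = 2b = 4b = 10c & = 0 && \text{ for $M$.}
\end{align*}
Over a field of characteristic $2$ the solution spaces have dimensions
$1$ and $2$. Thus the two sides of~\eqref{equation_Tor} need not be
isomorphic representations.

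\section{Free actions on the Boolean algebra}
\label{section_free}

Theorem~\ref{theorem_gluing} reduces the construction of an equivariant
isomorphism to Boolean algebras. The essential case is that of a free
action, meaning that no element other than the identity fixes a vertex.
In this section $\kk = \Zzz$ and $P$ is the Boolean algebra of subsets of
an $n$-element set $V$, so that $R = \Zzz[r_{v} : v \in V]$. We begin
with an acyclic carrier argument.

\begin{lemma}
Let the group $H$ act freely on $V$ and let $j \in \{1, \ldots, n\}$ be a
multiple of $|H|$. Then there is an $H$-equivariant additive map
$D : M \longrightarrow M$ of multidegree $-\epsilon_{j}$ such that
$D(\theta_{j} \cdot f) = f$ and
$D(\theta_{i} \cdot f) = \theta_{i} \cdot D(f)$ for $i \neq j$.
\label{lemma_D}
\end{lemma}
\begin{proof}
For the sets $W$ not containing $j$ we construct $H$-equivariant maps
$\eta : C_{W} \longrightarrow C_{W \cup \{j\}}$ such that
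\begin{equation}
\partial_{j} \circ \eta = \id
\:\:\:\: \text{ and } \:\:\:\:
\partial_{i} \circ \eta = \eta \circ \partial_{i}
\:\:\: \text{ for $i \in W$,}
\label{equation_eta}
\end{equation}
and such that every chain appearing in $\eta(c)$ is fixed by the
stabilizer of $c$. We use induction on $|W|$. Let $c$ represent an orbit
of chains of type $W$ and let $L$ be its stabilizer. The $L$-stable
subsets of $V$ form a Boolean algebra whose atoms are the $L$-orbits, all
of size $|L|$. Every element of $W' = W \cup \{j\}$ is a multiple of
$|L|$. Hence the $L$-fixed chains whose type is contained in $W'$ form a
rank selection $\Delta$ of this Boolean algebra, of dimension $|W|$. The
complex $\Delta$ is shellable~\cite{Bjorner}, so its reduced integral
homology vanishes in dimension $|W|-1$.

Set $\xi_{j} = c$ and $\xi_{i} = \eta(\partial_{i} c)$ for $i \in W$.
These elements are supported on $\Delta$, since $L$ fixes
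$\partial_{i} c$. By induction they satisfy
$\partial_{i'} \xi_{i} = \partial_{i} \xi_{i'}$ for distinct
$i,i' \in W'$. Thus their alternating sum, taken in the order of $W'$, is
a cycle in the augmented chain complex of $\Delta$. It is the boundary of
an element $\xi \in C_{W'}$ supported on $\Delta$. Comparing types gives
$\partial_{i} \xi = \xi_{i}$ for all $i \in W'$. Since $L$ fixes $\xi$,
we may define $\eta(g c) = g \xi$ for $g \in H$. This completes the
induction.

Using the identification in~\eqref{equation_dual}, define $D$ on
$f \in M_{b}$ to be $0$ if $b_{j} = 0$, to be $f \circ \eta$ if
$b_{j} = 1$, and to be $f$, viewed in $M_{b - \epsilon_{j}}$, if
$b_{j} \geq 2$. The two required identities follow
from~\eqref{equation_dual} and~\eqref{equation_eta}.
\end{proof}

For $S \subseteq \{1, \ldots, n\}$ let
$\theta_{S} = \prod_{i \in S} \theta_{i}$ and let
$A_{S} = \Zzz[\theta_{i} : i \in S]$, viewed as a quotient of $A$. A map
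$\mu$ is {\em $H$-invariant} if $\mu \circ g = \mu$ for all $g \in H$.

\begin{lemma}
Let $H$ act freely on $V$ and let $S$ consist of multiples of $|H|$.
Then every $H$-invariant $A$-linear map
$\mu : M \longrightarrow A_{S}/(\theta_{S})$ lifts to an $H$-invariant
$A$-linear map $\lambda : M \longrightarrow A_{S}$. If $\mu$ raises
weight, then $\lambda$ can be chosen to raise weight.
\label{lemma_lifting}
\end{lemma}
\begin{proof}
We prove the first statement for maps to $A_{S}/(\theta_{U})$, where
$U \subseteq S$, by induction on $|U|$. When $U$ is empty the target is
zero. Otherwise pick $j \in U$ and let $D$ be as in Lemma~\ref{lemma_D}.
Let $\mu_{0}$ be the reduction of $\mu$ modulo $\theta_{j}$, with its
values regarded as lying in the subring $A_{S - \{j\}}$ of $A_{S}$. Define
$$ \lambda_{0}(f)
   = \sum_{\ell \geq 0} \theta_{j}^{\ell} \cdot \mu_{0}(D^{\ell}(f)) . $$
The sum is finite, and $\lambda_{0}$ is $H$-invariant and commutes with
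$\theta_{i}$ for $i \neq j$. It also commutes with $\theta_{j}$, because
$\mu_{0}(\theta_{j} \cdot f) = 0$ and $D(\theta_{j} \cdot f) = f$. The
difference $\mu - \lambda_{0}$, taken modulo $\theta_{U}$, has its values
in $\theta_{j} A_{S}/(\theta_{U})$. Dividing by $\theta_{j}$ gives a map
to $A_{S}/(\theta_{U - \{j\}})$, which by induction has a lift
$\lambda_{1}$. Then $\lambda_{0} + \theta_{j} \cdot \lambda_{1}$
lifts~$\mu$.

For the last statement, write $\lambda$ as a sum of multihomogeneous
maps. Each summand is $H$-invariant and $A$-linear, and it lifts the
corresponding summand of $\mu$. Keep only the summands whose multidegree
has degree zero and positive weight.
\end{proof}

For a subcomplex $K$ of the complex of all chains, let $M_{K}$ be its
Stanley--Reisner ring and let $\pi_{K} : M \longrightarrow M_{K}$ be the
quotient map. Extending our terminology, we call a map
$\varphi : R \longrightarrow M_{K}$ unitriangular if
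$\varphi - \pi_{K} \circ T$ raises weight.

\begin{lemma}
Let $p$ be a prime, let the $p$-group $Q$ act freely on $V$, and let
$K_{0}$ be the complex of $Q$-fixed chains. Then there is a $Q$-invariant
$A$-linear unitriangular map $R \longrightarrow M_{K_{0}}$.
\label{lemma_fixed}
\end{lemma}
\begin{proof}
Let $R'$ be the polynomial subring of $R$ generated by the products
$r_{O} = \prod_{v \in O} r_{v}$, where $O$ ranges over the set of orbits
$V/Q$. We claim that there is a $Q$-invariant additive map
$\nu : R \longrightarrow R'$ with the following properties.
\begin{itemize}
\item[(a)] It is the identity on $R'$, and it preserves the total degree
in the variables of each orbit.
\item[(b)] For $f \in R$, the coefficients of each power of $s$ agree in
$$ \nu\Big( f \cdot \prod_{v \in V} (1 + r_{v} \cdot s) \Big)
   = \nu(f) \cdot \prod_{O \in V/Q} (1 + r_{O} \cdot s^{|Q|}) . $$
\end{itemize}

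First let $Q$ be generated by an element $g$ of order $p$, and consider
one orbit $O$. Fix a primitive $p$th root of unity $\zeta$ and an
additive map $\tau : \Zzz[\zeta] \longrightarrow \Zzz$ with
$\tau(1) = 1$. Pick $v \in O$. For a polynomial $f$ in the variables of
$O$, let $f(\zeta)$ denote its value at the point
$r_{g^{i} v} = \zeta^{i}$. For homogeneous $f$ define
$$ \nu_{O}(f)
   =
   \begin{cases}
   (-1)^{(p-1) \ell} \cdot \tau(f(\zeta)) \cdot r_{O}^{\ell}
       & \text{ if $\deg(f) = p \ell$,} \\
   0   & \text{ if $p$ does not divide $\deg(f)$.}
   \end{cases} $$
Another choice of $v$ scales the point by a power of $\zeta$, so
$\nu_{O}$ is independent of $v$. At this point the first $p-1$ elementary
symmetric polynomials vanish and $r_{O}$ has the value $(-1)^{p-1}$.
Hence $\nu_{O}$ satisfies (a) and (b) for the set $O$, and the tensor
product $\nu_{g}$ of the maps $\nu_{O}$ satisfies them for $V$. Since it
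involves no choice of vertices, $\nu_{g}$ commutes with every permutation
of $V$ that commutes with $g$.

For a general non-trivial $Q$, choose a central element $g$ of order $p$.
The group $Q/\langle g \rangle$ acts freely on $V/\langle g \rangle$. Let
$\nu$ be $\nu_{g}$ followed by the map obtained inductively for this
action, starting from the identity map for the trivial group. Properties
(a) and (b) pass to the composition. It is $Q$-invariant since $\nu_{g}$
is $Q$-equivariant. This proves the claim.

The monomial $r^{\alpha} = \prod_{v} r_{v}^{\alpha_{v}}$ is the standard
monomial of the sets $\{v : \alpha_{v} \geq \ell\}$, $\ell \geq 1$. Hence
its weight is $\sum_{u,v \in V} \min(\alpha_{u},\alpha_{v})$. Let
$\overline{\alpha}$ be the average of $\alpha$ over the group $Q$. By
(a), $\nu(r^{\alpha})$ is a multiple of $r^{\overline{\alpha}}$, and it
is zero if $\overline{\alpha}$ is not integral. We have
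$$ \min(\overline{\alpha}_{u},\overline{\alpha}_{v})
   \geq
   \frac{1}{|Q|} \cdot \sum_{g \in Q} \min(\alpha_{gu},\alpha_{gv}) , $$
with strict inequality when $u$ and $v$ lie in the same orbit and
$\alpha_{u} \neq \alpha_{v}$. Summing over $u$ and $v$ shows that $\nu$
strictly increases the weight of each monomial outside $R'$. These are
precisely the monomials annihilated by $\pi_{K_{0}} \circ T$.

Finally, $R'$ and $M_{K_{0}}$ are the two rings of the Boolean algebra on
$V/Q$, with degrees multiplied by $|Q|$ and weights by $|Q|^{2}$. Let
$\varphi' : R' \longrightarrow M_{K_{0}}$ be the map of
Lemma~\ref{lemma_Garsia} for this Boolean algebra. Then
$\varphi' \circ \nu$ is $Q$-invariant and unitriangular, and by (b) it is
$A$-linear.
\end{proof}

\begin{theorem}
If a group $Q$ of prime power order acts freely on $V$, then there is a
$Q$-equivariant $A$-linear unitriangular map $R \longrightarrow M$ over
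the integers.
\label{theorem_free}
\end{theorem}
\begin{proof}
We use induction on $|Q|$, the trivial group being
Lemma~\ref{lemma_Garsia}. Let $K$ be a $Q$-stable complex of chains
containing $K_{0}$, for which there is a $Q$-equivariant $A$-linear
unitriangular map $\varphi : R \longrightarrow M_{K}$. By
Lemma~\ref{lemma_fixed} the complex $K_{0}$ is an example. It is enough
to show that $K$ can be enlarged whenever it misses a chain.

Let $c$ be a minimal chain not in $K$, let $S$ be its type and let $H$ be
its stabilizer. The sets in $c$ are $H$-stable, so $S$ consists of
multiples of $|H|$. The Stanley--Reisner rings of the simplex $c$ and of
its boundary are $A_{S}$ and $A_{S}/(\theta_{S})$, with $H$ acting
trivially. The boundary lies in $K$, so we have $H$-invariant quotient
maps
$$ \pi_{c} : M \longrightarrow A_{S}
   \:\:\:\: \text{ and } \:\:\:\:
   \sigma : M_{K} \longrightarrow A_{S}/(\theta_{S}) , $$
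and $\pi_{c}$ reduces to $\sigma \circ \pi_{K}$ modulo $\theta_{S}$.

Since $c$ is not in $K_{0}$, the subgroup $H$ is proper. By induction
there is an $H$-equivariant $A$-linear unitriangular map
$\psi : R \longrightarrow M$. The map
$$ \mu = \sigma \circ (\varphi \circ \psi^{-1} - \pi_{K}) $$
from $M$ to $A_{S}/(\theta_{S})$ is $H$-invariant and $A$-linear, and it
raises weight. Lemma~\ref{lemma_lifting} provides a lift $\lambda$ with
the same three properties. Set
$\varphi_{c} = (\pi_{c} + \lambda) \circ \psi$. This is an $H$-invariant
$A$-linear unitriangular map from $R$ to $A_{S}$ which reduces to
$\sigma \circ \varphi$ modulo $\theta_{S}$. For $g \in Q$ the map
$\varphi_{gc} = g \circ \varphi_{c} \circ g^{-1}$ depends only on the
chain $gc$, and it agrees with $\varphi$ on the boundary of $gc$.

Let $K'$ be the union of $K$ and the orbit of $c$. An element of $M_{K'}$
is the same as an element of $M_{K}$ together with, for each new chain,
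an element of the ring of that simplex which agrees with it on the
boundary. Hence $\varphi$ and the maps $\varphi_{gc}$ combine to a
$Q$-equivariant $A$-linear unitriangular map $R \longrightarrow M_{K'}$.
\end{proof}

\section{Groups of automorphisms}

Let $G$ be a group of automorphisms of a simplicial poset $P$. For
$x \in P$ let $\Gamma_{x}$ be the group of permutations that $G_{x}$
induces on the vertices of $x$. The next result answers the second part
of Murai's question.

\begin{theorem}
For a simplicial poset $P$, a group $G$ of automorphisms of $P$ and a
non-zero commutative ring $\kk$, the following are equivalent.
\begin{itemize}
\item[(i)] There is a $G$-equivariant isomorphism of $A$-modules
$R(P) \longrightarrow M(P)$.
\item[(ii)] There is such an isomorphism which is unitriangular, and in
particular graded.
\item[(iii)] For every $x \in P$ and every vertex $v$ of $x$, the order
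of the stabilizer of $v$ in $\Gamma_{x}$ is invertible in $\kk$.
\end{itemize}
\label{theorem_criterion}
\end{theorem}

Two ingredients of the proof have precedents. Blum-Smith and
Marques~\cite{Blum-Smith_Marques} used triangularity to show that an
averaged isomorphism remains an isomorphism. Our obstruction is a
non-monomial prime ideal attached to a Brauer quotient~\cite{Broue}. It
was suggested by the binomials that appear in Pevzner's description of
the fixed quotients of polynomial rings~\cite{Pevzner}.

\begin{proof}[Proof of Theorem~\ref{theorem_criterion}]
Clearly (ii) implies (i). Assume (iii) and fix $x \in P$. Let $Q$ range
over the subgroups of $\Gamma_{x}$ of prime power order, including the
trivial one, that act freely on the vertices of $x$. Suppose that a prime
$p$ divides all the indices $[\Gamma_{x} : Q]$. Then a Sylow $p$-subgroup
does not act freely, so $p$ divides the order of a vertex stabilizer and
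is invertible in $\kk$. Thus the greatest common divisor of the indices
is invertible, and there are elements $a_{Q} \in \kk$ such that
$\sum_{Q} a_{Q} \cdot [\Gamma_{x} : Q] = 1$. Let $\varphi_{Q}$ be the map
of Theorem~\ref{theorem_free} with its scalars extended to $\kk$, and set
$$ \psi_{x}
   =
   \sum_{Q} a_{Q} \cdot \sum_{gQ \in \Gamma_{x}/Q}
   g \circ \varphi_{Q} \circ g^{-1} . $$
This map from $R_{\leq x}$ to $M_{\leq x}$ is $A$-linear and
$G_{x}$-equivariant. It is unitriangular, being a linear combination of
unitriangular maps whose coefficients sum to $1$. Now
Theorem~\ref{theorem_gluing} yields (ii).

It remains to show that (i) fails when (iii) fails. In this case some
prime $p$ that is not invertible in $\kk$ divides the order of a vertex
stabilizer in some $\Gamma_{x}$. Reducing modulo a maximal ideal that
contains $p$, we may assume that $\kk$ is a field of characteristic $p$.
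Choose $g \in G_{x}$ which acts on the vertices of $x$ as a permutation
of order $p$ with a fixed point. After replacing $g$ with a power whose
exponent is prime to $p$, the order of $g$ is a power of $p$.

For an $A$-module $N$ on which $g$ acts $A$-linearly, consider the
$A$-module
$$ \Br(N) = N^{g} / (1 + g + \cdots + g^{p-1}) N^{g^{p}} , $$
where the superscripts denote fixed points. When $g$ permutes a basis of
$N$, the denominator is spanned by the sums over the orbits of size
greater than one. Hence the fixed basis elements give a basis of
$\Br(N)$. The module $\Br(M)$ is finitely generated and
$\Nnn^{n}$-graded, so each of its associated primes is generated by a
subset of the variables $\theta_{i}$. We show that $\Br(R)$ has an
associated prime which is not of this form.

Let $y \geq x$ be maximal among the elements fixed by $g$, and let
$a \in A$. The product $a \cdot r_{y}$ restricts to zero in $R_{\leq z}$
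unless $z \geq y$, so every standard monomial in its expansion has top at
least $y$. A fixed standard monomial has a fixed top. Hence the fixed
standard monomials in $a \cdot r_{y}$ have top $y$, and their
coefficients can be computed in the polynomial ring $R_{\leq y}$. Thus
$a$ annihilates the class of $r_{y}$ in $\Br(R)$ if and only if the
polynomial $a \cdot 1 \in R_{\leq y}$ contains no fixed monomial.

Let $O_{1}, \ldots, O_{\ell}$ be the orbits of $g$ on the vertices of
$y$. The denominator in $\Br(R_{\leq y})$ is an ideal of the ring of
fixed points, and the quotient is the polynomial ring
$\kk[r_{O_{1}}, \ldots, r_{O_{\ell}}]$. Therefore the annihilator of the
class of $r_{y}$ is the kernel of the ring homomorphism
$$ \chi : A \longrightarrow \kk[r_{O_{1}}, \ldots, r_{O_{\ell}}] ,
   \:\:\:\:\:\:
   \chi(\theta_{i}) = \sum_{F} r_{F} , $$
where $F$ ranges over the unions of orbits with $|F| = i$. This kernel is
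an associated prime of $\Br(R)$. If it were generated by variables, the
non-zero elements among the $\chi(\theta_{i})$ would be algebraically
independent, so there would be at most $\ell$ of them. Order the orbits
so that $|O_{1}| = 1$ and $|O_{\ell}| > 1$. The $\ell$ sets
$O_{1} \cup \cdots \cup O_{i}$ and the set
$O_{2} \cup \cdots \cup O_{\ell}$ have $\ell+1$ different positive
cardinalities, a contradiction. Hence $\Br(R)$ and $\Br(M)$ are not
isomorphic, and (i) fails.
\end{proof}

In particular, over a field of characteristic zero or of characteristic
$p \geq n$, every simplicial poset has an $\Aut(P)$-equivariant
isomorphism. This range is optimal, as the following corollary shows. It
contains the characteristic $2$ examples of~\cite{Blum-Smith_Marques}.

\begin{corollary}
The $A$-modules $R(B_{n})$ and $M(B_{n})$ are
$\SSSS_{n}$-equivariantly isomorphic if and only if $(n-1)!$ is
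invertible in $\kk$.
\end{corollary}

Taking fixed points gives a result on permutation invariants.

\begin{corollary}
Let $G$ be a subgroup of $\SSSS_{n}$ whose point stabilizers have orders
invertible in $\kk$. Then $\kk[r_{1}, \ldots, r_{n}]^{G}$ and
$M(B_{n})^{G}$ are isomorphic as graded modules over the ring of
symmetric polynomials.
\end{corollary}

When $M(B_{n})^{G}$ is a free module, such an isomorphism follows from
the work of Garsia and Stanton~\cite{Garsia_Stanton}; see also Reiner's
appendix to~\cite{Hersh}.

\section{Non-simplicial posets}

We now drop the assumption that $P$ is simplicial and let $\kk$ be a
field. A {\em straightening ring} for $P$ is a graded commutative
$\kk$-algebra $R$ with generators $r_{x}$ of degree $\rho(x)$, where
$r_{\hz} = 1$, satisfying two conditions. The standard monomials form a
basis, and for incomparable $x$ and $y$ every standard monomial in the
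expansion of $r_{x} \cdot r_{y}$ has its top above both $x$ and $y$. In
other words, $R$ is an algebra with straightening law on the dual of
$P - \{\hz\}$, graded by rank. As before, $\theta_{i}$ acts as
$\sum_{\rho(x) = i} r_{x}$.

We need three facts due to De~Concini, Eisenbud and Procesi~\cite{DEP}.
First, for a non-empty lower order ideal $I$, the standard monomials with
top outside $I$ span an ideal, and the quotient $R(I)$ is a straightening
ring for $I$. Second, the $n$ rank sums form a homogeneous system of
parameters. Third, $R$ is Cohen--Macaulay whenever $M(P)$ is.

\begin{theorem}
Let $P$ be a poset in which every interval $[\hz,x]$ is Cohen--Macaulay
over the field~$\kk$. Then every straightening ring $R$ for $P$ is
isomorphic to $M(P)$ as a graded $A$-module. In particular, the Betti
numbers of $R$ satisfy~\eqref{equation_q_t}.
\label{theorem_ASL}
\end{theorem}
\begin{proof}
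The rings $R_{\leq x}$ and $M_{\leq x}$ are Cohen--Macaulay, hence free
over $\kk[\theta_{1}, \ldots, \theta_{\rho(x)}]$, and the other variables
act as zero. They have the same Hilbert series, so they are isomorphic as
graded $A$-modules. The only property of $R$ used to construct the
isomorphism in Theorem~\ref{theorem_gluing} was the description of the
restriction maps on standard monomials. This is the first fact above, so
that construction applies with the trivial group.
\end{proof}

The hypothesis on the intervals cannot be removed. Let $L$ be the poset
of rank $3$ with the two maximal chains $\hz < a_{1} < a_{2} < e$ and
$\hz < b_{1} < b_{2} < e$. Let $P = L \times B_{2}$, where $B_{2}$
consists of the subsets of $\{u,v\}$. Consider
$$ R = \kk[a_{1},a_{2},b_{1},b_{2},e,u,v]/(a_{i} b_{j} : 1 \leq i,j \leq 2)
   \:\:\:\: \text{ with } \:\:\:\:
   r_{(x,F)} = x \cdot \prod_{w \in F} w , $$
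where $\hz$ is read as $1$. Each non-zero monomial is a standard monomial
in exactly one way, and the product $r_{x} \cdot r_{y}$ is either zero or
$r_{x \wedge y} \cdot r_{x \vee y}$. Hence $R$ is a straightening ring
for $P$. In the exact sequence
$$ 0 \longrightarrow R
     \longrightarrow \kk[a_{1},a_{2},e,u,v] \oplus \kk[b_{1},b_{2},e,u,v]
     \longrightarrow \kk[e,u,v] \longrightarrow 0 $$
the middle term is a free $A$-module. The last term is free with the
basis $\{1,u\}$ over the complete intersection
$A/(\theta_{4} - \theta_{1} \theta_{3}, \: \theta_{5} - \theta_{2} \theta_{3})$.
Thus $\Tor_{1}^{A}(R,\kk) \cong \Tor_{2}^{A}(\kk[e,u,v],\kk)$ lies in the
degrees $9$ and $10$. On the other hand, $P_{\{1,2,3\}}$ is the union of
two connected complexes, one for each maximal chain of $L$. Their
intersection is disconnected, having $(e,\emptyset)$ as an isolated
vertex. By the Mayer--Vietoris sequence,
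$\widetilde{H}^{1}(P_{\{1,2,3\}};\kk)$ is non-zero. Hence
$t \cdot q^{6}$ appears in $\Theta(\Psi_{t}(P))$, whereas
$\beta_{1,6} = 0$.

\section{Concluding remarks}

The isomorphisms in Theorems~\ref{theorem_isomorphism}
and~\ref{theorem_criterion} are built recursively. Is there a closed
formula for one of them? Even over the rationals it would be interesting
to have explicit $\SSSS_{n}$-equivariant isomorphisms for the Boolean
algebras that commute with restriction to faces.

Condition (iii) of Theorem~\ref{theorem_criterion} implies that the two
sides of~\eqref{equation_Tor} are isomorphic as representations of $G$,
and the example of $B_{5}$ shows that some condition is needed. We do not
know a necessary and sufficient condition for this weaker conclusion.

\newcommand{\journal}[6]{{\sc #1,} #2, {\it #3} {\bf #4} (#5), #6.}
\newcommand{\preprint}[3]{{\sc #1,} #2, preprint #3.}

\end{document}
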